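# Optimal non-resonant spin initialization of spin-3/2 silicon vacancy centers in SiC

Claude

*Autonomous unpublished manuscript*

## Abstract

At room temperature, the silicon vacancy in SiC is initialized with non-resonant light, which fills its spin levels in pairs. We determine theoretically how much population can be collected in one level with the help of radio-frequency (RF) control. For centers that are pumped into $\pm1/2$, RF pulses between the laser pulses cannot raise this population above $p/2$, where $p$ is the probability that the shelving state decays to $\pm1/2$. A $\pi$ pulse applied while the center is shelved removes this ceiling. We also prove an upper bound that holds for all laser and RF waveforms in the standard model of the optical cycle. For a long-lived shelving state, our sequence attains the bound when $p=1$, and a refined sequence reaches at least 26/27 of it for every $p$. With rates used for the V$_2$ center in 4H-SiC, weak light gives 0.26, the conventional ceiling is 0.33, and the bound is 0.45. Our basic sequence gives 0.42 ideally, and at least 0.36 when the finite shelving lifetime is included.

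## I. Introduction

The negatively charged silicon vacancy in SiC has a spin-3/2 ground state that can be controlled coherently at room temperature [1], and all four of its levels are useful for sensing [2]. Its spin is polarized by optical pumping through an intersystem crossing (ISC) [3]. At cryogenic temperatures, a resonant laser addresses the $\pm1/2$ and $\pm3/2$ doublets separately [4]. Combined with an RF field, it prepares a single level almost perfectly [5,6]. At room temperature the optical lines are unresolved, and this method is not available.

Singh *et al.* [7] measured non-resonant pumping in 6H-SiC and described it by a four-level rate equation. Its stationary state is at best an equal mixture of the $\pm1/2$ levels. The spin-dependent ISC rates have since been measured for the V$_1$ [8] and V$_2$ [9] centers in 4H-SiC. For V$_2$, non-resonant light put 57% of the population into the $\pm1/2$ doublet at low power and 65% at high power, or at most 0.325 per level [9].

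Trains of short laser pulses have been used to prepare V$_1$ [8] and to improve the polarization of nitrogen-vacancy centers [10]. For the latter, the laser waveform [11] and alternating sequences of laser pulses and population swaps [12] have also been optimized. In control theory, optimal cooling with fast unitary operations has been solved for several few-level systems by following the eigenvalues of the density operator [13,14], an idea that we also use. We know of no earlier initialization scheme that acts on the ground-state spin between the two ISC steps, and of no bound that covers such schemes.

Here we give both. Section II defines the model. Section III derives the limits of conventional pumping, and Section IV introduces sequences that exceed them. Section V proves the general bound. Section VI discusses the scope of the results. All numbers are evaluations of closed formulas with published rates.

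## II. System

We order the levels as $+\frac32,+\frac12,-\frac12,-\frac32$ and call the transitions between neighbors $\nu_1,\nu_2,\nu_3$, as in Ref. [7]. Let $\Pi_0$ project onto $\pm3/2$ and $\Pi_1$ onto $\pm1/2$.

The laser excites the center at a rate $W(t)\ge0$, and direct decay occurs at a rate $r$. Both processes conserve the spin and are independent of it. The rates into the shelving state, and the spin state after the return from it, are

$$K=k_0\Pi_0+k_1\Pi_1,\qquad B=b_0\Pi_0+b_1\Pi_1,$$

where $0<k_0<k_1$, $b_1=p/2$, $b_0=(1-p)/2$ and $\frac12\le p\le1$. The shelving state decays at a rate $\Gamma$ and keeps no memory of the spin. This is the model of Refs. [8,15].

The ground- and excited-state density operators and the shelved population $\sigma$ obey

$$\begin{aligned}
\dot\rho_g&=-i[H_g,\rho_g]-W\rho_g+r\rho_e+\Gamma\sigma B,\\
\dot\rho_e&=-i[H_e,\rho_e]+W\rho_g-r\rho_e-\tfrac12\{K,\rho_e\},\\
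\dot\sigma&=\mathrm{Tr}\,K\rho_e-\Gamma\sigma .
\end{aligned}\tag{1}$$

With a static field along the $c$-axis and no RF, $H_g$ and $H_e$ commute with $K$.

A *protocol* is any choice of bounded, piecewise continuous $W(t)$, $H_g(t)$ and $H_e(t)$, with the laser off after a finite time. Ideal pulses are limits of protocols. The system starts in $\rho_g=\hat I/4$. The *fidelity* $F$ is the largest eigenvalue of $\rho_g$ after all population has returned to the ground state.

One excitation with ISC rate $k$ leads to shelving with probability $s(k)=k/(r+k)$. We write

$$s_0=s(k_0),\quad s_1=s(k_1),\quad k_m=\frac{k_0+k_1}{2},\quad \bar k=\frac{k_0+2k_1}{3}.$$

Unless stated otherwise, we assume that the shelving state is long-lived in the sense that

$$\Gamma\le (r+k_m)\,\frac{k_0s_0}{k_1s_1}.\tag{2}$$

Both parameter sets of Sec. V D satisfy this condition. Since $r+k_m\le k_1/s_1\le k_1/s_0$, it implies $\Gamma\le k_0/s_1\le r+k_0$.

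## III. Conventional optical pumping

In this section we consider centers that weak light pumps into $\pm1/2$, such as those of Refs. [7,9]. For them,

$$b_1s_0\ge b_0s_1.\tag{3}$$

### A. Weak excitation

Suppose that the optical cycles are well separated and that the RF has no effect during any one of them. With $\hat s=s_0\Pi_0+s_1\Pi_1$, a cycle acts on the ground state as

$$\rho\to\Lambda(\rho)+B\,\mathrm{Tr}\,\hat s\rho .\tag{4}$$

The direct-decay part $\Lambda$ is a positive map with $\Lambda(\hat I)=\hat I-\hat s$.

To compare with Ref. [7], let the cycles occur at rate $W$, and let spin-lattice relaxation connect neighboring levels at rates $\gamma/2,\alpha/2,\gamma/2$. The population difference between the doublets then relaxes at the rate

$$\gamma+W[ps_0+(1-p)s_1].\tag{5}$$

The differences $\rho_{11}-\rho_{44}$ and $\rho_{22}-\rho_{33}$ form a closed pair, with decay rates

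$$\tfrac12\Big[\alpha+\gamma+W(s_0+s_1)\pm\sqrt{[\alpha+W(s_1-s_0)]^2+\gamma^2}\Big].\tag{6}$$

The model of Ref. [7] is the limit $p=1$, $Ws_0=Ws_1=\delta$.

Without relaxation, the stationary population of each $\pm1/2$ level is

$$F_L=\frac{ps_0}{2[ps_0+(1-p)s_1]}.\tag{7}$$

No RF control between the cycles improves on this value. If $\rho\le F_L\hat I$, then

$$\mathrm{Tr}\,\hat s\rho\le s_0+2F_L(s_1-s_0)=s_1F_L/b_1 .$$

By Eq. (3), the second term of Eq. (4) is therefore at most $F_L\hat s$, while the first is at most $F_L(\hat I-\hat s)$. The inequality $\rho\le F_L\hat I$ thus survives every cycle. It holds initially, and it also survives RF pulses and relaxation toward $\hat I/4$. Hence $F\le F_L$.

### B. Laser pulses of arbitrary shape

A saturating pulse does better, because it shelves both doublets almost completely. However, if RF is applied only between laser pulses, after the center has returned to its ground state, then

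$$F\le p/2\tag{8}$$

for any number, shape and intensity of the laser pulses. The proof is in Appendix C.

## IV. Synchronized spin alignment

### A. Pulse sequences

In conventional pumping the two ISC steps work against each other, since the $\pm1/2$ levels are both emptied faster and refilled faster. But the steps occur at different times. Shelving happens within about 10 ns of the excitation, whereas the return takes 100 ns or more. We can therefore keep the population that we want in $+3/2$ during the first step and in $+1/2$ during the second.

Table I lists two sequences that do this. We first treat the ideal case $(r+k_0)^{-1}\ll t_d\ll\Gamma^{-1}$, with instantaneous RF pulses and no relaxation.

| Sequence | One period, from left to right |
|---|---|
| 1 | $R^{\nu_1}$, $L$, delay $t_d$, $R^{\nu_1}$, wait |
| 2 | $R^{\nu_1}R^{\nu_2}$, $L^*$, delay $t_d$, $R^{\nu_2}R^{\nu_1}$, wait |

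*Table I. $R^{\nu_i}$ is a ground-state $\pi$ pulse. $L$ is a laser pulse much shorter than the excited-state lifetime, with excitation probability $\epsilon$. $L^*$ adds a strong RF drive of the $-1/2\leftrightarrow-3/2$ transition of the excited state, which stays on during the delay. The wait is long compared with $\Gamma^{-1}$.*

### B. Stationary states

In sequence 1, the four populations are shelved with probabilities $\epsilon\vec s$, where $\vec s=(s_1,s_0,s_1,s_0)^\top$. They are refilled in the proportions $\vec b=(b_0,b_1,b_1,b_0)^\top$. One period gives

$$\vec\rho\to\vec\rho-\epsilon\,\mathrm{diag}(\vec s)\,\vec\rho+\epsilon\,\vec b\,(\vec s\cdot\vec\rho).$$

Every column of this stochastic matrix is at least $\epsilon s_0\vec b$. The distance from the stationary state therefore shrinks at least by the factor $1-\epsilon s_0$ per period. That state is

$$\vec\rho_{st}=\frac{\big((1-p)s_0,\;ps_1,\;ps_0,\;(1-p)s_1\big)^\top}{s_0+s_1},$$

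and the $+1/2$ level holds

$$F_1=\frac{p\,s_1}{s_0+s_1}>\frac p2 .\tag{9}$$

This exceeds both conventional limits. It does not depend on $\epsilon$, so the optical transition need not be saturated.

In sequence 2, the populations $\rho_{22}$ and $\rho_{33}$ again see the rates $k_0$ and $k_1$. The other two are moved to the driven pair of levels, where both see $k_m$ in the limit of a strong drive. In the stationary state,

$$\rho_{22}:\rho_{33}:(\rho_{11}+\rho_{44})=\frac{b_1}{s_0}:\frac{b_1}{s_1}:\frac{2b_0}{s(k_m)}.$$

Using $1/s(k)=1+r/k$, we obtain

$$F_2=\frac{b_1}{s_0(1+r\tau)},\qquad \tau=\frac{b_1}{k_0}+\frac{b_1}{k_1}+\frac{2b_0}{k_m}.\tag{10}$$

### C. Finite shelving lifetime

A finite $t_d$ causes two errors in sequence 1. First, a fraction $\ell_i=(1-s_i)e^{-(r+k_i)t_d}$ of the excited population in doublet $i$ decays directly, but after the RF pulse. Second, a fraction $\zeta$ of the shelved population returns before that pulse. This fraction is largest for the faster doublet, so

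$$\zeta\le\zeta_1=1-\frac{(r+k_1)e^{-\Gamma t_d}-\Gamma e^{-(r+k_1)t_d}}{r+k_1-\Gamma}.$$

Let $\vec x$ be the stationary populations, scaled so that $\vec s\cdot\vec x=1$. The balance conditions are $x_3=b_1/s_1$, $x_4=b_0/s_0$, $s_1x_1+s_0x_2=\frac12$, and

$$(s_0+\ell_0)x_2=\ell_1x_1+b_1-(b_1-b_0)\zeta .$$

It follows that

$$F\ge\frac{x_2}{(1-s_0/s_1)x_2+(\frac12+b_1)/s_1+b_0/s_0},\qquad x_2\ge\frac{b_1-(b_1-b_0)\zeta_1}{s_0+\ell_0}.\tag{11}$$

The first expression increases with $x_2$, so Eq. (11) is an explicit lower bound.

## V. Limit of optical spin alignment

### A. Upper bound

Our main result is that every protocol satisfies

$$\boxed{F\le F_{\max}=\frac{b_1}{s_0(1+r\tau_*)}}\tag{12}$$

where, with $\eta=(k_1-k_0)/(k_1+k_0)$,

$$\tau_*=\tau-b_0\Big(\frac{b_0}{b_1}\Big)^{1/\eta}\Big(\frac1{k_1}+\frac2{k_m}-\frac3{\bar k}\Big).\tag{13}$$

This includes saturating light, simultaneous light and RF, level anticrossings, and control of the excited-state spin. The largest eigenvalue is convex, so the bound also holds after averaging over random protocols. It therefore covers inhomogeneous driving and relaxation by fluctuating fields.

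For $p=1$ we have $\tau_*=\tau$ and

$$F_{\max}=F_1=\frac{s_1}{s_0+s_1}.\tag{14}$$

Sequence 1 is then exactly optimal in the ideal limit of Sec. IV A.

For general $p$, we use units with $k_m=1$. The last bracket in Eq. (13) equals $2\eta^2/[(1+\eta)(3+\eta)]$, and $\tau\ge2b_0(2-\eta^2)/(1-\eta^2)$. Hence

$$1-\frac{F_2}{F_{\max}}\le\frac{\tau-\tau_*}{\tau}\le\Big(\frac{b_0}{b_1}\Big)^{1/\eta}\frac{\eta^2(1-\eta)}{(3+\eta)(2-\eta^2)}\le\frac1{27}\Big(\frac{1-p}{p}\Big)^{1/\eta}.\tag{15}$$

In the last step, the numerator is at most $4/27$ and the denominator is at least 4.

A second bound applies if $r$ is also a control, for example through stimulated emission. For arbitrary $r(t)$, and without condition (2),

$$F\le\frac{b_1}{k_0\tau_*}.\tag{16}$$

As $r\to\infty$, $F_2$ comes within the same relative distance of this bound.

### B. Equation of motion

We use a quantum-jump decomposition [16] of Eq. (1). Let $o(t)\in\{g,e\}$ be a classical process that jumps from $g$ to $e$ at rate $W$ and back at rate $r$, independently of the spin.

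A *history* consists of a time $t_0$ of the last return from the shelving state and a path of $o$ with $o(t_0)=g$. It carries an unnormalized spin state $\omega$, with $\omega(t_0)=B$ and

$$\dot\omega=-i[H_o,\omega]-\tfrac12\delta_{oe}\{K,\omega\}.\tag{17}$$

The initial state is represented by histories with $t_0=0$. These start with equal probability from $B$ or from $B$ with the doublets interchanged, which averages to $\hat I/4$.

Let $J(t)=\Gamma\int_0^t\sigma\,dt'$. We write $\langle\cdot\rangle$ for the average over paths, integrated over $t_0\le t$ with weight $dJ(t_0)$ plus unit weight at $t_0=0$. Then $\rho_g=\langle\delta_{og}\omega\rangle$ and $\rho_e=\langle\delta_{oe}\omega\rangle$, since both sides obey the same linear equations and initial conditions.

Let $\lambda_1\ge\dots\ge\lambda_4$ be the eigenvalues of $\omega$, and let $X$ be the time the history has spent in $e$. Over an interval that contains a time $x$ in $e$, Eq. (17) gives $\omega\to M\omega M^\dagger$ with $e^{-k_1x}\le M^\dagger M\le e^{-k_0x}$. By Ostrowski's theorem [17], each ordered eigenvalue is then multiplied by a factor between $e^{-k_1x}$ and $e^{-k_0x}$. Equation (17) also gives

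$$\det\omega=b_1^2b_0^2\,e^{-2(k_0+k_1)X}.\tag{18}$$

We follow the largest eigenvalue through $G=\langle\delta_{og}\lambda_1\rangle$ and $E=\langle\delta_{oe}\lambda_1\rangle$. If $Q(t)$ denotes its accumulated loss, then

$$G+E=b_1+b_1J-Q,\qquad \dot E=WG-rE-\dot Q,\qquad \dot Q\ge k_0E.\tag{19}$$

Convexity of the largest eigenvalue gives $F\le P$, where $P=G(\infty)$. Let $P_*$ be the supremum of $P$ over all protocols. We have $P_*\le1$, and the protocol without light shows that $P_*\ge b_1$.

### C. Derivation of the bound

We first bound how fast the three smaller eigenvalues can be removed. Put $u=b_1e^{-k_1X}$ and $v=b_0e^{-k_mX}$. We know that $\lambda_2\ge u$. Equation (18) and $\lambda_1\le b_1e^{-k_0X}$ give $\lambda_2\lambda_3\lambda_4\ge uv^2$. Therefore

$$\lambda_2+\lambda_3+\lambda_4\ge\min_{z\ge u}\big(z+2v\sqrt{u/z}\big)=N(X),$$

$$N(x)=\begin{cases}b_1e^{-k_1x}+2b_0e^{-k_mx},&x\le x_*,\\ 3(b_1b_0^2)^{1/3}e^{-\bar kx},&x\ge x_*.\end{cases}\tag{20}$$

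Here $x_*$ is the point where $u=v$, and $x_*=\infty$ if $b_0=0$. Integration gives $\int_0^\infty N\,dx=\tau_*-b_1/k_0$.

The function $f=-N'-k_0N$ equals $(k_1-k_0)(u+v)$ below $x_*$ and $2(k_1-k_0)(uv^2)^{1/3}$ above it. It is positive and continuous, and it satisfies

$$f(x+y)\le e^{-k_my}f(x)\quad(y\ge0),\qquad m\equiv\int_0^\infty f\,dx=1-k_0\tau_* .\tag{21}$$

Solving its definition for $N$ gives

$$N(X)=(1-b_1)e^{-k_0X}-\int_0^Xe^{-k_0x}f(X-x)\,dx .\tag{22}$$

Along a history, $c(t)=\lambda_1e^{k_0X}/b_1$ starts at 1 and never increases. At any time $T$ we thus have $\mathrm{Tr}\,\omega\ge\lambda_1+c(T)N(X)$. We insert Eq. (22) and use $c(T)e^{-k_0X(t)}\le\lambda_1(t)/b_1$ for $t\le T$. This gives

$$\lambda_1(T)\le b_1\mathrm{Tr}\,\omega(T)+\int_{t_0}^T\delta_{o(t)e}\,\lambda_1(t)\,f\big(X(T)-X(t)\big)\,dt .$$

We now sum over histories. The traces add up to $1-\sigma\le1$. The factor $\lambda_1(t)$ depends only on the past of the path, and the future depends only on $o(t)$. Let $X_o(t)$ be the time spent in $e$ during $[t,T]$ by a path that is in state $o$ at time $t$. Then

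$$G(T)+E(T)\le b_1+\int_0^TE\,w\,dt,\qquad w(t)=\mathbb E\,f\big(X_e(t)\big).\tag{23}$$

Appendix A shows that the integral is at most $m\sup(G+E)$ for any $r(t)$. Taking the supremum over $T$ gives $\sup(G+E)\le b_1/(1-m)$, which proves Eq. (16).

For constant $r$ and $T=\infty$, Appendix A gives the sharper estimate

$$\int_0^\infty Ew\,dt\le(1-s_0)\,m\,\sup_tY(t),$$

$$Y(t)=G+E+k_0\int_0^tE(t')\,e^{-(r+k_m)(t-t')}dt' .\tag{24}$$

Appendix B shows that $Y\le P_*$ under condition (2). Equation (23) then yields $P_*\le b_1+(1-s_0)mP_*$. Since $1-(1-s_0)m=s_0(1+r\tau_*)$, this proves Eq. (12).

### D. Rate constants and fidelities

Table II evaluates the formulas for two centers in 4H-SiC. The V$_2$ rates are those used by Fehr *et al.* [15] to model room-temperature spectra. They are model values rather than direct room-temperature measurements. We obtain $\Gamma$ and $p$ from their return rates of 1.6 and 3.09 $\mu$s$^{-1}$ per sublevel. The V$_1$ rates were measured at 5 K [8].

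| | V$_2$ | V$_1$ |
|---|---|---|
| $r,\ k_0,\ k_1$ ($\mu$s$^{-1}$) | 56, 32, 108.1 | 111, 48.8, 87.7 |
| $\Gamma$ ($\mu$s$^{-1}$) | 9.38 | 4.17 |
| Right side of Eq. (2) ($\mu$s$^{-1}$) | 20.6 | 69 |
| $p$ | 0.659 | 0.5 |
| Weak light alone | 0.258 | 0.296 |
| Conventional ceiling, Eq. (8) | 0.329 | not applicable |
| $F_1$ | 0.425 | 0.296 |
| $F_2$ | 0.4485 | 0.3035 |
| $F_{\max}$ | 0.4495 | 0.3053 |
| Bound with controlled $r$, Eq. (16) | 0.568 | 0.338 |

*Table II. Rates and single-level populations. Weak light pumps V$_1$ into $\pm3/2$, so Eq. (3) does not hold for it.*

For V$_2$, the ideal sequence 2 is within 0.001 of the bound. With the finite shelving lifetime and $t_d=40$ ns, sequence 1 has $\ell_0=0.0188$ and $\zeta_1=0.271$. Equation (11) then gives $F\ge0.36$, which is still above the conventional ceiling.

For V$_1$ the result is negative. No protocol improves on weak light by more than 0.01.

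## VI. Discussion and Conclusion

The stationary state of Ref. [7] holds at most half of the population in one level. We have shown that conventional control cannot exceed this value, whereas a $\pi$ pulse between the two ISC steps can. For the return branching $p=1$ used there, the exact optimum is $s_1/(s_0+s_1)$ in the limit of a long-lived shelving state. This is above $1/2$ whenever the $\pm3/2$ levels are the brighter ones, as the readout model of Ref. [7] assumes.

We know of no measurement of $s_1/s_0$ for the 6H centers. The data of Ref. [7] were fitted with a single pumping rate, so the gain there may be small. Equations (5) and (6) offer a test. With $\alpha$ and $\gamma$ known, the three decay rates fix $Ws_0$ and $Ws_1$ and, if these differ, also $p$. No calibration of the signal amplitude is needed.

The gain of sequence 1 does not rely on a single shelving state. With several such states, the return branching can depend on the doublet that was shelved. The stationary balance still gives $s_0\rho_{22}=s_1\rho_{33}$ and $s_1\rho_{11}=s_0\rho_{44}$, so each doublet supplies half of the shelving flux. Equation (9) then holds with $p$ replaced by the mean of the two branching ratios. The measured low-temperature rates of V$_2$ [9] give ratios of 0.755 and 0.573, and hence an ideal $F_1=0.43$. The highest non-resonant value measured in that work is 0.325.

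The results have three limitations. First, the upper bounds apply to Eq. (1). They exclude spin memory in the shelving state, optical deshelving [9], ionization, nuclear spins used as memories, and measurement feedback. Second, for $p<1$ or finite $\Gamma$, the optimum is bracketed rather than determined exactly. Third, the sequences have not been tested experimentally. They must converge faster than spin-lattice relaxation, and their selective $\pi$ pulses must be short compared with $\Gamma^{-1}$. The Rabi frequency of Ref. [7] corresponds to a 95 ns pulse, so a stronger RF field would be needed. The larger zero-field splitting of V$_2$ makes it the better candidate for such an experiment.

## Appendix A: Integral inequality

Let $G,E\ge0$ satisfy $E(0)=0$ and $\dot E\le WG-(r+\kappa)E$ for some $\kappa\ge0$. Let $f\ge0$ be continuous, with $f(x+y)\le e^{-\kappa'y}f(x)$ for some $\kappa'>0$. Define

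$$h(x)=\int_x^\infty f\,dx',\qquad v_o(t)=\mathbb E\,h\big(X_o(t)\big),\qquad w(t)=\mathbb E\,f\big(X_e(t)\big).$$

Conditioning on the first infinitesimal time step gives

$$\dot v_g=W(v_g-v_e),\qquad \dot v_e=w-r(v_g-v_e).\tag{A1}$$

Paths started in $g$ and in $e$ meet when either of them first jumps, and we may take them to be identical afterwards. With this coupling $X_g\le X_e$, so $v_g\ge v_e$ and $\dot v_g\ge0$.

Put $q=r/(r+\kappa)$, so that $rE\le q(WG-\dot E)$. We multiply this inequality by $v_g-v_e$, use Eq. (A1), and integrate by parts. The boundary term $-qE(v_g-v_e)$ at $T$ is not positive. Thus

$$\int_0^TEw\,dt\le q\int_0^T(G+E)\dot v_g\,dt+(1-q)\int_0^TE\dot v_e\,dt.\tag{A2}$$

For $\kappa=0$ we have $q=1$, and this holds for time-dependent $r$ as well. Since $0\le v_g\le h(0)=m$, it gives the estimate used for Eq. (16).

Now let $r$ be constant and $T=\infty$. Conditioning on the time $y$ until the first decay gives

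$$v_e(t)=\int_0^\infty re^{-ry}\,\mathbb E\,h\big(y+X_g(t+y)\big)\,dy .$$

For fixed $y$, Eq. (A1) applied to $h(y+\cdot)$ and the coupling give

$$\frac{d}{dt}\mathbb E\,h\big(y+X_g(t)\big)=W\,\mathbb E\int_{X_g}^{X_e}f(y+x)\,dx\le e^{-\kappa'y}\dot v_g(t).$$

Therefore $\dot v_e(t)\le r\int_0^\infty e^{-(r+\kappa')y}\dot v_g(t+y)\,dy$. We insert this in Eq. (A2), exchange the integrals, and use $(1-q)r=q\kappa$:

$$\int_0^\infty Ew\,dt\le q\,[h(0)-v_g(0)]\,\sup_t\Big[G+E+\kappa\int_0^tE(t')e^{-(r+\kappa')(t-t')}dt'\Big].\tag{A3}$$

Equation (24) follows with $\kappa=k_0$ and $\kappa'=k_m$.

## Appendix B: Bound on $Y$

Consider the protocol obtained by switching the laser off at time $t$. Let $\bar J(t)$ and $\bar Q(t)$ be its final values of $J$ and $Q$. By Eq. (19) and the definition of $P_*$,

$$b_1\bar J(t)-\bar Q(t)\le P_*-b_1 .\tag{B1}$$

The function $\bar J$ counts the shelving events caused by excitations before $t$, so it is nondecreasing.

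A history that is excited at time $t$ stays excited for an exponentially distributed time of mean $1/r$. During that time each eigenvalue loses, on average, a fraction between $s_0$ and $s_1$. With $C=J+\sigma$ the accumulated shelving, this gives

$$\bar Q-Q\le s_1E,\qquad \bar J-C\ge s_0\mathrm{Tr}\,\rho_e .$$

We also have $\dot Q\ge k_0E$ and $\dot C\le k_1\mathrm{Tr}\,\rho_e$. Setting $\mu_1=k_0/s_1$ and $\mu_2=k_1/s_0$, we obtain

$$\dot Q\ge\mu_1(\bar Q-Q),\qquad \dot C\le\mu_2(\bar J-C),\qquad \dot J=\Gamma(C-J).$$

Define $(A_\mu\phi)(t)=\int_0^t\mu e^{-\mu(t-t')}\phi(t')\,dt'$. The three relations integrate to

$$Q\ge A_{\mu_1}\bar Q,\qquad J\le A_\Gamma A_{\mu_2}\bar J .$$

Let $a=r+k_m$. Because $k_0E\le\dot Q$, the last term of $Y$ is at most $Q-A_aQ$. Equation (19) then gives

$$Y\le b_1+b_1J-A_aQ\le b_1+b_1A_\Gamma A_{\mu_2}\bar J-A_aA_{\mu_1}\bar Q .\tag{B2}$$

We claim that $A_\Gamma A_{\mu_2}\bar J\le A_aA_{\mu_1}\bar J$. Since $\bar J$ is nondecreasing, it suffices to check this for a unit step. Condition (2) reads $\Gamma\mu_2\le a\mu_1$, and the left side of the claim increases with $\Gamma$, so we may assume $\Gamma\mu_2=a\mu_1$. The right side minus the left side then has the Laplace transform

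$$\frac{a\mu_1(\mu_2-a)(\mu_2-\mu_1)/\mu_2}{(z+a)(z+\mu_1)(z+\Gamma)(z+\mu_2)} .$$

The numerator is nonnegative, because $\mu_2\ge r+k_1\ge a$ and $\mu_2\ge\mu_1$. The inverse transform is thus a nonnegative multiple of a convolution of exponentials, which proves the claim.

Each $A_\mu$ has a positive kernel of total weight at most one. Equations (B1) and (B2) therefore give

$$Y\le b_1+A_aA_{\mu_1}(b_1\bar J-\bar Q)\le P_* .$$

## Appendix C: Ceiling for conventional pulses

Consider one laser pulse and the decay that follows it, during which $H_g$ and $H_e$ commute with $K$. We show that it preserves the inequality $\rho\le b_1\hat I$. This proves Eq. (8), since the initial state satisfies the inequality and RF pulses preserve it.

Let $z_i(t)=\mathbb E\,e^{-k_iX_g(t)}$, with $T=\infty$. This is the probability that a ground-state center in doublet $i$ is not shelved after time $t$. If $\rho\le b_1\hat I$ before the pulse, positivity of the evolution gives

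$$\rho_{\rm final}\le\sum_{i=0,1}\Big[b_1z_i(0)+b_i\int z_i\,dJ\Big]\Pi_i .\tag{C1}$$

Every center survives with probability at least $z_1$, and the final trace is 1. Hence $z_1(0)+\int z_1\,dJ\le1$, and the coefficient of $\Pi_1$ is at most $b_1$.

For $\Pi_0$ we use Appendix A with $h(x)=e^{-k_0x}$, so that $v_g=z_0$ and $w=k_0v_e$. We take $G=\mathrm{Tr}\,\Pi_1\rho_g$, $E=\mathrm{Tr}\,\Pi_1\rho_e$, $\kappa=k_1$ and $\kappa'=k_0$. Equations (1) and (A1) give

$$\frac{d}{dt}\big(v_g\mathrm{Tr}\,\rho_g+v_e\mathrm{Tr}\,\rho_e\big)=z_0\dot J-\frac{k_1-k_0}{k_0}Ew .$$

The left side integrates to $1-z_0(0)$. Since $\Gamma\le r+k_0$, the expression under the supremum in Eq. (A3) is at most $G+E+\sigma\le1$. Therefore

$$\int z_0\,dJ\le[1-z_0(0)]\Big[1+(1-s_1)\frac{k_1-k_0}{k_0}\Big]=\frac{s_1}{s_0}[1-z_0(0)] .$$

By Eq. (3), the coefficient of $\Pi_0$ in Eq. (C1) is also at most $b_1$.
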